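\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\setlist{itemsep=0.2em,topsep=0.4em}
\title{A short proof that polypositroids are Ehrhart positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Li and Shao that the Ehrhart
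polynomial of an integral polypositroid has no negative coefficient.
After a small perturbation of the bounds, the inequalities that are tight
on a face form a nested family of intervals. This family is read as a
bracketing of a product of rank-one integral operators, which assigns a
nonnegative weight to the face. Brion's theorem and one eigenvector
computation then express each Ehrhart coefficient as a weighted sum of
limits of face volumes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Put $E=\{1,\ldots,n\}$, and call a polytope $\mathcal P\subseteq\R^n$
\emph{integral} if its vertices lie in $\Z^n$. For such a polytope, the count
\[
 i(\mathcal P,t)\coloneqq\#(t\mathcal P\cap\Z^n),\qquad t=1,2,\ldots,
\]
agrees with a polynomial in $t$, the \emph{Ehrhart polynomial}
\cite[Theorem~3.8]{BeckRobins}. When this polynomial has no negative
coefficient, $\mathcal P$ is called \emph{Ehrhart positive}.

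Write $\mathbf e_1,\ldots,\mathbf e_n$ for the standard basis of $\R^n$.
Nonempty polytopes with all edge directions of the form
$\mathbf e_i-\mathbf e_j$ are known as \emph{generalized permutohedra};
matroid base polytopes are examples. Ehrhart positivity was conjectured for
matroid base polytopes by De Loera, Haws, and K\"oppe \cite{DHK}, and for
all integral generalized permutohedra by Castillo and Liu \cite{CL}.
Both conjectures fail, as Ferroni showed \cite{Ferroni}.

Ferroni, Jochemko, and Schr\"oter \cite[Conjecture~6.3]{FJS} predicted that
positivity does hold for \emph{positroids}, the matroids of points of the
totally nonnegative Grassmannian. Special cases were settled by Ferroni for
uniform matroids \cite{FerroniUniform}, by Ferroni, Morales, and Panova for
snake and lattice path matroids \cite{FMPSkew,FMP}, by Li and Shao for
series-parallel extensions of multi-path matroids \cite{LiShaoSP}, and by
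Liu and Zhang for paving positroids \cite{LiuZhang}.

Place $1,\ldots,n$ in order around a circle, and call a nonempty set of
consecutive elements a \emph{cyclic interval}. We abbreviate
$\sum_{i\in A}x_i$ to $x(A)$. Following Lam and Postnikov
\cite[Definition~3.8]{LP}, a \emph{polypositroid} is a generalized
permutohedron that can be cut out of a hyperplane $x(E)=r$ by upper bounds
on the sums $x(A)$ over cyclic intervals $A$. The base polytope of a
positroid has this form \cite[Theorem~2.1]{LP}. Li and Shao recently
confirmed the positroid conjecture by proving a stronger statement.

\begin{theorem}[{Li and Shao \cite[Theorem~1.1]{LiShao}}]\label{thm:main}
If $\mathcal P$ is an integral polypositroid, then every coefficient of
$i(\mathcal P,t)$ is nonnegative.
\end{theorem}

The purpose of this paper is to give a simpler proof. The argument in
\cite{LiShao}, which is the only earlier one we know of, starts from an
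inclusion-exclusion recursion over interval partitions. It represents the
recursion by operators on the real line, develops a calculus of divided
differences and truncations for their kernels, and controls the negative
terms by a cancellation and a measure estimate. None of these steps is
needed here. We work with one vertex cone at a time, and there the problem
reduces to the calculation in Lemma~\ref{lem:eigenvector}. The only results
quoted in the proof are Brion's theorem and the submodularity of the
support function of a generalized permutohedron.

Three ideas come from earlier work. From Li and Shao we take the use of
integral operators with an auxiliary parameter $\lambda\in[0,1]$, in which
lower and upper bounds carry the weights $\lambda$ and $1-\lambda$.
In particular, the brackets \eqref{eq:brackets} are modeled on their
endpoint corrections \cite[Section~4.3]{LiShao}, and our weights were found
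by unwinding their recursion. From Lam and Postnikov \cite[Section~8]{LP}
we take the approximation by simple polytopes whose vertices are labeled by
noncrossing trees; Lemma~\ref{lem:perturbation} proves the version we need.
Finally, expressions for lattice-point counts as weighted sums of face
volumes go back to McMullen \cite{McMullen}. Berline and Vergne \cite{BV}
obtained such weights by comparing exponential sums and integrals over
cones, and Castillo and Liu \cite{CL} used the signs of those weights to
study Ehrhart positivity. We follow the same strategy with different
weights, which are nonnegative by construction.

Section~\ref{sec:cones} perturbs $\mathcal P$ and writes both the
lattice-point generating function and the face volumes as sums over
vertices. Section~\ref{sec:weights} defines the weights and proves an
identity that relates the two kinds of summand at a single vertex.
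Section~\ref{sec:main-proof} adds these identities over all vertices and
obtains Theorem~\ref{thm:main}.

\section{Vertex cones and generating functions}\label{sec:cones}

Fix an integral polypositroid $\mathcal P\subseteq\{x(E)=r\}$ of any
dimension. For $n\le1$ it is a point, so we assume $n\ge2$. Let
$\mathcal C$ be the set of cyclic intervals other than $E$, and put
$b_A\coloneqq\max_{x\in\mathcal P}x(A)$ for $A\subseteq E$. The numbers $r$
and $b_A$ are integers, and
\begin{equation}\label{eq:description}
 \mathcal P=\{x\in\R^n:x(E)=r,\ x(A)\le b_A\text{ for all }A\in\mathcal C\}.
\end{equation}
Because $\mathcal P$ is a generalized permutohedron, we have
\cite[Theorem~4.1]{LP}
\begin{equation}\label{eq:submodular}
 b_A+b_B\ge b_{A\cap B}+b_{A\cup B}\qquad\text{for all }A,B\subseteq E.
\end{equation}

\subsection{Nested families of intervals}

A \emph{signed interval} is a nonempty interval $J$ of
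$\{1,\ldots,n-1\}$ with a sign $\varepsilon(J)\in\{+,-\}$. We label the
inequality indexed by $A\in\mathcal C$ with the signed interval $A^+$ if
$n\notin A$, and with $(E\setminus A)^-$ if $n\in A$. On the hyperplane
$x(E)=r$, the inequality labeled $J^+$ bounds $x(J)$ from above, and the
one labeled $J^-$ bounds $x(J)$ from below.

\begin{definition}\label{def:nesting}
A set $S$ of signed intervals is a \emph{nesting} if the underlying
intervals are distinct, any two of them are nested or disjoint, and none of
them is a union of others. Inclusion then makes $S\cup\{E\}$ a tree with
root $E$. An element of $I\in S\cup\{E\}$ is \emph{free in $I$} if it
belongs to no child of $I$. A nesting is \emph{full} if it has $n-1$
members.
\end{definition}

A subset of a nesting is a nesting. Every member of $S\cup\{E\}$ has a free
element, with $n$ free in $E$, and every element of $E$ is free in exactly
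one member. Hence, for a full nesting $T$, each of the $n$ sets
$I\in T\cup\{E\}$ has exactly one free element, which we denote by $p(I)$.
For $J\in T$ with parent $I$, define
\begin{equation}\label{eq:edges}
 u_{T,J}\coloneqq\varepsilon(J)\,(\mathbf e_{p(I)}-\mathbf e_{p(J)}).
\end{equation}

\begin{lemma}\label{lem:coordinates}
Let $T$ be a full nesting. The linear map
$x\mapsto(x(I))_{I\in T\cup\{E\}}$ is invertible over $\Z$. It sends
$u_{T,J}$ to the vector with entry $-\varepsilon(J)$ at $J$ and zeros
elsewhere.
\end{lemma}

\begin{proof}
The inverse is given by $x_{p(I)}=x(I)-\sum_Jx(J)$, where $J$ runs over the
children of $I$. For the second claim, the members of $T\cup\{E\}$
containing $p(J)$ are $J$ and its ancestors, while those containing the
free element of the parent of $J$ are the ancestors alone.
\end{proof}

Thus a step along $u_{T,J}$ creates one unit of slack in the inequality
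labeled $J$, and does not affect the other inequalities in $T$.

\begin{example}\label{ex:simplex}
The facets of the tetrahedron
$\operatorname{conv}\{\mathbf e_1,\ldots,\mathbf e_4\}$ are given by
$x_1,x_2,x_3\ge0$ and $x_1+x_2+x_3\le1$. Their labels are $1^-,2^-,3^-$,
and $123^+$. The facets through $\mathbf e_2$ form the full nesting
$\{1^-,3^-,123^+\}$, in which $p(123)=2$. The vectors \eqref{eq:edges} are
the edge directions $\mathbf e_1-\mathbf e_2$, $\mathbf e_3-\mathbf e_2$,
and $\mathbf e_4-\mathbf e_2$.
\end{example}

\begin{lemma}\label{lem:perturbation}
There are a set $\mathcal T$ of full nestings and rational numbers
$b^{(k)}_A>b_A$, for $A\in\mathcal C$ and $k\ge1$, with the following
properties. First, $b^{(k)}_A\to b_A$ as $k\to\infty$. Second, each
\[
 \mathcal Q_k\coloneqq
 \{x\in\R^n:x(E)=r,\ x(A)\le b^{(k)}_A\text{ for all }A\in\mathcal C\}
\]
is a polytope of dimension $n-1$, and sending a vertex to the set of labels
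of its tight inequalities is a bijection from the vertices of
$\mathcal Q_k$ to $\mathcal T$.
\end{lemma}

\begin{proof}
Say that $A,B\in\mathcal C$ \emph{cross} if $A\cap B$, $A\setminus B$,
$B\setminus A$, and $E\setminus(A\cup B)$ are all nonempty. This condition
is unchanged when either set is replaced by its complement. It implies
$A\cap B,A\cup B\in\mathcal C$, as one sees by cutting the circle outside
$A\cup B$. Let $U$ be the open set of all $a\in\R^{\mathcal C}$ such that
$a_A>b_A$ for every $A$, and
\begin{equation}\label{eq:strict}
 a_A+a_B>a_{A\cap B}+a_{A\cup B}\qquad\text{whenever $A$ and $B$ cross}.
\end{equation}
For $\delta>0$, the choice $a_A=b_A+\delta|A|(n-|A|)$ lies in $U$: by
\eqref{eq:submodular}, the left side of \eqref{eq:strict} exceeds the right
side by at least $2\delta|A\setminus B||B\setminus A|$. So
$b=(b_A)_{A\in\mathcal C}$ is in the closure of $U$.

Suppose that $\mathcal D\subseteq\mathcal C$ and that the forms $x(A)$,
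$A\in\mathcal D\cup\{E\}$, are linearly dependent. Then the vectors $a$ for
which the system $x(E)=r$, $x(A)=a_A$ $(A\in\mathcal D)$ has a solution lie
in an affine hyperplane of $\R^{\mathcal C}$. Choose rational points
$b^{(k)}\in U$ that tend to $b$ and avoid these finitely many hyperplanes.

The set $\mathcal Q_k$ is bounded, because its points satisfy
\begin{equation}\label{eq:bounded}
 r-b^{(k)}_{E\setminus\{i\}}\le x_i\le b^{(k)}_{\{i\}}\qquad(i\in E).
\end{equation}
It has dimension $n-1$, because all its inequalities are strict on
$\mathcal P$. Let $v$ be a vertex, and let $T$ be the set of labels of the
inequalities tight at $v$. By the choice of $b^{(k)}$, the forms $x(I)$,
$I\in T\cup\{E\}$, are linearly independent. Hence $|T|=n-1$, the underlying
intervals are distinct, and none is a disjoint union of others. If the
inequalities of two crossing sets $A,B$ were tight at $v$, then
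\[
 b^{(k)}_A+b^{(k)}_B=v(A\cap B)+v(A\cup B)
 \le b^{(k)}_{A\cap B}+b^{(k)}_{A\cup B},
\]
contrary to \eqref{eq:strict}. So no two members of $T$ cross. As they all
omit $n$, any two are nested or disjoint. Thus $T$ is a full nesting, and
it determines $v$. There are finitely many sets of nestings, so we may pass
to a subsequence along which the set $\mathcal T$ of those that occur does
not depend on $k$.
\end{proof}

\subsection{Sums over vertices}

The \emph{tangent cone} $C_v$ of a polytope at a vertex $v$ is obtained by
discarding the inequalities that are not tight at $v$. We use the following
classical result of Brion \cite{Brion}; see also
\cite[Chapters~11 and~12]{BeckRobins}.

\begin{theorem}[Brion]\label{thm:brion}
For a $d$-dimensional polytope $\mathcal Q\subseteq\R^d$ with rational
vertices,
\[
 \sum_{m\in\mathcal Q\cap\Z^d}e^{\ip\xi m}
   =\sum_v\sum_{m\in C_v\cap\Z^d}e^{\ip\xi m},
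 \qquad
 \int_{\mathcal Q}e^{\ip\xi x}\,\mathrm dx
   =\sum_v\int_{C_v}e^{\ip\xi x}\,\mathrm dx.
\]
Here $v$ runs over the vertices, and each sum or integral over $C_v$ is
continued meromorphically in $\xi$ from the region where it converges.
\end{theorem}

Fix $\mathcal Q_k$ and $\mathcal T$ as in Lemma~\ref{lem:perturbation}, and
let $\mathcal S$ be the set of all subsets of members of $\mathcal T$. For
$T\in\mathcal T$, let $v_{k,T}$ be the corresponding vertex of
$\mathcal Q_k$. Let $v_T$ be the point of the hyperplane $x(E)=r$ at which
the inequalities of \eqref{eq:description} labeled by $T$ hold with
equality. By Lemma~\ref{lem:coordinates}, $v_T\in\Z^n$ and
$v_{k,T}\to v_T$. Call $\xi\in\R^n$ \emph{generic} if its coordinates are
distinct. In that case every $\ip\xi{u_{T,J}}$ is nonzero.

\begin{proposition}\label{prop:vertex-sums}
For every positive integer $t$ and every generic $\xi$,
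\begin{equation}\label{eq:discrete}
 \sum_{m\in t\mathcal P\cap\Z^n}e^{\ip\xi m}
 =\sum_{T\in\mathcal T}e^{t\ip\xi{v_T}}
   \prod_{J\in T}\frac1{1-e^{\ip\xi{u_{T,J}}}}.
\end{equation}
Moreover, for each $S\in\mathcal S$ there is a number $V_S\ge0$,
independent of $t$, such that
\begin{equation}\label{eq:continuous}
 G_S(t,\xi)\coloneqq
 \sum_{\substack{T\in\mathcal T\\T\supseteq S}}e^{t\ip\xi{v_T}}
   \prod_{J\in T\setminus S}\frac{-1}{\ip\xi{u_{T,J}}}
 \ \longrightarrow\ V_S\,t^{\,n-1-|S|}
\end{equation}
as $\xi\to0$ through generic vectors.
\end{proposition}

\begin{proof}
Given $t$, take $k$ so large that $tb_A<tb^{(k)}_A<tb_A+1$ for all
$A\in\mathcal C$. For $m\in\Z^n$, the conditions $m(A)\le tb^{(k)}_A$ and
$m(A)\le tb_A$ are then equivalent. So $t\mathcal Q_k$ and $t\mathcal P$
have the same lattice points. By the same equivalence and
Lemma~\ref{lem:coordinates}, the lattice points in the tangent cone of
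$t\mathcal Q_k$ at $tv_{k,T}$ form the set
$tv_T+\sum_{J\in T}\Z_{\ge0}\,u_{T,J}$. Apply the first formula of
Theorem~\ref{thm:brion} to $t\mathcal Q_k$ inside the hyperplane $x(E)=tr$.
Summing the geometric series gives \eqref{eq:discrete}.

Now fix $S\in\mathcal S$ and put $d=n-1-|S|$. Let $F_k$ be the face of
$\mathcal Q_k$ on which the inequalities in $S$ are tight. Its vertices are
the $v_{k,T}$ with $T\supseteq S$. By Lemma~\ref{lem:coordinates}, its
tangent cone at $v_{k,T}$ is
$v_{k,T}+\sum_{J\in T\setminus S}\R_{\ge0}\,u_{T,J}$, and these $d$
generators form a basis of the lattice
\[
 \Lambda_S\coloneqq\{m\in\Z^n:m(I)=0\text{ for all }I\in S\cup\{E\}\}.
\]
On translates of the span of $\Lambda_S$, normalize Lebesgue measure so
that $\Lambda_S$ has covolume one. The second formula of
Theorem~\ref{thm:brion}, applied in the affine span of $tF_k$, gives
\begin{equation}\label{eq:face-integral}
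 \int_{tF_k}e^{\ip\xi x}\,\mathrm dx
 =\sum_{\substack{T\in\mathcal T\\T\supseteq S}}e^{t\ip\xi{v_{k,T}}}
   \prod_{J\in T\setminus S}\frac{-1}{\ip\xi{u_{T,J}}}.
\end{equation}
By \eqref{eq:bounded}, all the $F_k$ lie in one ball $\|x\|\le\rho$. Their
volumes are therefore bounded, and converge along a subsequence to some
$V_S\ge0$. The left side of \eqref{eq:face-integral} lies between the two
numbers $e^{\pm t\rho\|\xi\|}\vol(F_k)\,t^d$. Letting $k\to\infty$ along
the subsequence, with $t$ and $\xi$ fixed, we obtain
\[
 e^{-t\rho\|\xi\|}\,V_S\,t^d\le G_S(t,\xi)\le e^{t\rho\|\xi\|}\,V_S\,t^d,
\]
and \eqref{eq:continuous} follows.
\end{proof}

\section{Integral operators and nonnegative face weights}\label{sec:weights}

We now construct weights that express the sum \eqref{eq:discrete} as a
nonnegative combination of the sums $G_S$. Nothing in this section depends
on $\mathcal P$.

\subsection{Bracketed products}

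All operators act on continuous real functions on $[0,1]$. By an
\emph{integral operator} we mean one of the form
$(Kg)(\lambda)=\int_0^1K(\lambda,\mu)g(\mu)\,\mathrm d\mu$, where the
kernel $K(\lambda,\mu)$ is continuous on $[0,1]^2$. The operator determines
its kernel. We identify a continuous function of $\lambda$ with the
operator of multiplication by that function. A product of operators of
these two kinds is an integral operator as soon as one factor is.

To an integral operator $K$ we attach two multiplication operators, its
\emph{brackets}
\begin{equation}\label{eq:brackets}
 [K]_-\coloneqq\lambda\,K(0,\lambda),\qquad
 [K]_+\coloneqq(1-\lambda)\,K(\lambda,1).
\end{equation}
Both depend linearly on $K$. Given $\xi\in\R^n$ and $i\in E$, put
$q_i\coloneqq e^{\xi_i}$, and define a positive function $\ell_i$ and a
rank-one integral operator $R_i$ by
\[
 \ell_i(\lambda)\coloneqq\lambda+(1-\lambda)q_i,\qquad
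 R_i(\lambda,\mu)\coloneqq\frac{q_i}{\ell_i(\lambda)\,\ell_i(\mu)}.
\]
From $\ell_i(0)=q_i$ and $\ell_i(1)=1$ we get
\begin{equation}\label{eq:basic}
 R_i(0,1)=1,\qquad [R_i]_-=\frac{\lambda}{\ell_i(\lambda)},\qquad
 [R_i]_-+[R_i]_+=1.
\end{equation}

\begin{definition}\label{def:weight}
Let $S$ be a nesting. In the product $R_1R_2\cdots R_n$, enclose the factors
indexed by each $J\in S$ in a bracket of sign $\varepsilon(J)$. Evaluate
the brackets from the inside out, and call the resulting operator $W_S$.
The \emph{weight} of $S$ is the kernel value
\[
 w_S(\xi)\coloneqq W_S(0,1).
\]
\end{definition}

The brackets can be placed because the members of $S$ are intervals, any
two of them nested or disjoint. Since every member of $S\cup\{E\}$ has a
free element, the content of each bracket is an integral operator, and so
is $W_S$.

\begin{lemma}\label{lem:nonnegative}
For every nesting $S$, the function $w_S$ is continuous and nonnegative on
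all of $\R^n$.
\end{lemma}

\begin{proof}
The kernels $R_i(\lambda,\mu)$ are nonnegative and jointly continuous in
$\xi,\lambda,\mu$. Both properties are preserved by multiplication, by
integration of a variable over $[0,1]$, and by the operations
\eqref{eq:brackets}.
\end{proof}

\begin{example}\label{ex:weights}
At $\xi=0$, every $R_i$ has the constant kernel $1$. Three edges of the
tetrahedron in Example~\ref{ex:simplex} have the following weights.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 S&W_S&W_S(\lambda,\mu)&w_S(0)\\ \hline
 \{2^-,3^-\}&R_1\,[R_2]_-\,[R_3]_-\,R_4&1/3&1/3\\
 \{2^-,123^+\}&\bigl[R_1\,[R_2]_-\,R_3\bigr]_+R_4&(1-\lambda)/2&1/2\\
 \{3^-,123^+\}&\bigl[R_1R_2\,[R_3]_-\bigr]_+R_4&1-\lambda&1
\end{array}
\]
For the other three edges, $S$ contains $1^-$. The kernel $W_S(\lambda,\mu)$
then has a factor $\lambda$, so $w_S(0)=0$.
\end{example}

\subsection{The identity at a vertex}

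\begin{lemma}\label{lem:eigenvector}
Let $\xi$ be generic, let $i\ne j$, and let $\varepsilon$ be a sign. Put
$\theta=\varepsilon(\xi_i-\xi_j)$ and
$M_\varepsilon=[R_j]_\varepsilon-R_j/\theta$. Then
\[
 M_\varepsilon R_i=R_iM_\varepsilon=\frac1{1-e^\theta}\,R_i.
\]
\end{lemma}

\begin{proof}
The image of $R_i$ is spanned by $1/\ell_i$, and both $R_i$ and
$M_\varepsilon$ are symmetric for the inner product $\int_0^1fg$. It is
therefore enough to show that $1/\ell_i$ is an eigenvector of
$M_\varepsilon$ with eigenvalue $1/(1-e^\theta)$.

The derivative of $\log(\ell_j/\ell_i)$ is $(q_i-q_j)/(\ell_i\ell_j)$, so
\[
 \int_0^1\frac{\mathrm d\mu}{\ell_i(\mu)\,\ell_j(\mu)}
 =\frac{\xi_i-\xi_j}{q_i-q_j}.
\]
For $\varepsilon=-$ we have $\theta=\xi_j-\xi_i$. Using \eqref{eq:basic}
and the identity $\lambda(q_i-q_j)+q_j\ell_i=q_i\ell_j$, we find
\[
 M_-\frac1{\ell_i}
 =\frac{\lambda}{\ell_i\ell_j}+\frac{q_j}{(q_i-q_j)\,\ell_j}
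 =\frac{q_i}{q_i-q_j}\cdot\frac1{\ell_i}
 =\frac1{1-e^{\xi_j-\xi_i}}\cdot\frac1{\ell_i}.
\]
By \eqref{eq:basic}, $M_+=1-M_-$. Its eigenvalue on $1/\ell_i$ is thus
$q_j/(q_j-q_i)=1/(1-e^{\xi_i-\xi_j})$, as required.
\end{proof}

\begin{proposition}\label{prop:vertex-identity}
For every full nesting $T$ and every generic $\xi$,
\begin{equation}\label{eq:vertex-identity}
 \prod_{J\in T}\frac1{1-e^{\ip\xi{u_{T,J}}}}
 =\sum_{S\subseteq T}w_S(\xi)
   \prod_{J\in T\setminus S}\frac{-1}{\ip\xi{u_{T,J}}}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\theta_J=\ip\xi{u_{T,J}}$. Each $I\in T\cup\{E\}$ is partitioned
into its children and the singleton $\{p(I)\}$. Working up from the leaves,
define $K_I$ as a product with one factor for each of these parts, taken
from left to right. The factor for $\{p(I)\}$ is $R_{p(I)}$, and the factor
for a child $J$ is
\begin{equation}\label{eq:factor}
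 [K_J]_{\varepsilon(J)}-K_J/\theta_J.
\end{equation}
We evaluate $K_E$ in two ways.

First, expand every factor \eqref{eq:factor}. Each term in the expansion of
$K_J$ contains $R_{p(J)}$ outside all brackets, so it is an integral
operator, and linearity of the brackets applies. For each $J\in T$ we
either keep the bracket around the factors indexed by $J$, or erase it and
multiply by $-1/\theta_J$. If $S$ is the set of brackets kept, the
remaining product is $W_S$. Therefore
\begin{equation}\label{eq:expanded}
 K_E=\sum_{S\subseteq T}W_S\prod_{J\in T\setminus S}\frac{-1}{\theta_J}.
\end{equation}

Second, we show by induction on $|I|$ that
\begin{equation}\label{eq:collapsed}
 K_I=c_I\,R_{p(I)},\qquad\text{where}\quad
 c_I\coloneqq\prod_{H\in T,\ H\subsetneq I}\frac1{1-e^{\theta_H}}.
\end{equation}
This is clear if $I$ has no children. For a child $J$ of $I$, the induction
hypothesis turns \eqref{eq:factor} into
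$c_J\bigl([R_{p(J)}]_{\varepsilon(J)}-R_{p(J)}/\theta_J\bigr)$, and
$\theta_J=\varepsilon(J)(\xi_{p(I)}-\xi_{p(J)})$ by \eqref{eq:edges}.
By Lemma~\ref{lem:eigenvector}, multiplying $R_{p(I)}$ by this factor on
either side only rescales it by $c_J/(1-e^{\theta_J})$. So $R_{p(I)}$
absorbs its neighbors in the product $K_I$ one after another, which proves
\eqref{eq:collapsed}.

Now compare \eqref{eq:expanded} with \eqref{eq:collapsed} for $I=E$, and
evaluate the kernels at $(0,1)$. Since $R_{p(E)}(0,1)=1$, the result is
\eqref{eq:vertex-identity}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be a positive integer and let $\xi$ be generic. Substitute
\eqref{eq:vertex-identity} into \eqref{eq:discrete}. The weight $w_S(\xi)$
does not depend on the full nesting $T$ containing $S$, so exchanging the
sums over $T$ and $S$ gives
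\[
 \sum_{m\in t\mathcal P\cap\Z^n}e^{\ip\xi m}
 =\sum_{S\in\mathcal S}w_S(\xi)\,G_S(t,\xi).
\]
Let $\xi\to0$ through generic vectors. By \eqref{eq:continuous} and the
continuity of $w_S$,
\begin{equation}\label{eq:formula}
 i(\mathcal P,t)=\sum_{S\in\mathcal S}w_S(0)\,V_S\,t^{\,n-1-|S|}.
\end{equation}
This holds for every positive integer $t$, and $\mathcal S$, $w_S(0)$, and
$V_S$ do not depend on $t$. The right side is therefore the Ehrhart
polynomial of $\mathcal P$. Its coefficients are nonnegative, since
$w_S(0)\ge0$ by Lemma~\ref{lem:nonnegative} and $V_S\ge0$ by
Proposition~\ref{prop:vertex-sums}.
\end{proof}

\begin{remark}
Suppose that $\dim\mathcal P=n-1$ and that the facets through each vertex
of $\mathcal P$ already form a full nesting. Then Brion's theorem can be
applied to $\mathcal P$ without perturbation. Formula \eqref{eq:formula}
holds with $S$ running over the faces of $\mathcal P$, and with $V_S$ the
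volume of the face relative to $\Lambda_S$. For the tetrahedron, every edge
has lattice length one, so Example~\ref{ex:weights} gives the linear
coefficient $\frac13+\frac12+1=\frac{11}6$. This agrees with
$\binom{t+3}3=\frac16t^3+t^2+\frac{11}6t+1$.
\end{remark}

\end{document}
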